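# Fractional Quantum Hall Gaps, Cranked Bosons, and Composite-Fermion Shells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons with $n$ internal states, in a harmonic trap cranked at its own frequency, occupy a Landau level. For a class of two-body repulsions with a long-range tail, it is proved that their ground-state energy near unit filling becomes, for large $n$, that of free composite fermions. The limiting energy has a cusp at every Jain fraction $\nu=p/q$ with $p=nk$ and $q=nk\pm1$. The corresponding gap is $2W/q$, where $W$ is an explicit integral of the potential. The $1/q$ law is thus derived from a microscopic Hamiltonian, with its coefficient and with no mean-field assumption.

---

In this paper, the law that the fractional quantum Hall gap at filling $p/q$ varies as $1/q$ is first recalled in the form given by Bhaduri, Li, Tanaka and Waddington [1]. It is then proved for an interacting system in the lowest Landau level, in the limit of many components. The usual explanation of the law is that composite fermions [2] fill Landau levels of their own. Their mass has been studied by perturbation theory, which predicts an additional logarithm for the $1/r$ force [3], and by diagonalization of small systems [4]. The closest earlier work is the dipole theory of the lowest Landau level [5], which yields a mass and Jain gaps for bosons near $\nu=1$ in an uncontrolled Hartree–Fock approximation [6]. Rigorous gaps are known for the parent Hamiltonians of particular states [7] and in thin geometries [8], but these results do not give the $1/q$ law. Here the exclusion principle for composite fermions, their levels and their mass all follow from matching upper and lower bounds on the energy. The limits of the result are discussed at the end.

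A two-dimensional oscillator rotated at its own frequency has Landau levels of spacing $\hbar\omega_c$. An additional rotation by $(p/q)\omega_c$ produces shells of spacing $\hbar\omega_c/q$. In Ref. [1] this rotation was taken to imitate the repulsion, which led to

$$\Delta_{p/q}=\frac Cq\,\frac{e^2}{\epsilon\ell},\tag{1}$$

with $\ell$ the magnetic length and $C$ fitted to experiment. In what follows the repulsion itself is kept.

To avoid an edge, place $N$ bosons with $n$ internal states on Haldane's sphere [9], with $D$ orbitals and filling $\nu=N/D$. Let $N_x$ count the bosons in the coherent orbital $|x\rangle$ centred at $x$. The measure $dx$ has total mass one, and the $Y_{lm}$ are orthonormal with respect to it. The Hamiltonian is

$$H=D\sum_{l=1}^{D-1}v(t_l)\sum_m\Big|\int Y_{lm}(x)N_x\,dx\Big|^2,\qquad t_l=\frac{l(l+1)}D.\tag{2}$$

Apart from a self-energy proportional to $N$, this is the pair potential with Fourier transform $4\pi\ell^2v(\kappa^2\ell^2/2)$, in a neutralizing background. The function $v$ is fixed and continuous, and lies between two positive multiples of $1+1/t$. It is also assumed that

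$$\liminf_{t\to0}\,t\,v(t)\ge \frac W2,\qquad W=\int_0^\infty v(t)\,t\,e^{-t}\,dt.\tag{3}$$

The potential therefore has a contact part and a logarithmic tail. The tail prevents phase separation. The result for the ground-state energy $E$ is the following.

*Let $n\to\infty$, with $N/n\to\infty$ and $n(1-\nu)\to b\neq0$. Then $\liminf nE/N\ge W\tau(b)$. If also $N/n^2\to0$, then*

$$\frac{nE}N\to W\tau(b),\qquad \tau(b)=1+b^2\vartheta(1-\vartheta),\tag{4}$$

*where $\vartheta$ is the fractional part of $1/|b|$.*

The function $\tau$ is a shell sum:

$$\tau(b)=\min\Big\{|b|\sum_{j\ge0}(2j+1)w_j:\ 0\le w_j\le|b|,\ \sum_jw_j=1\Big\}.\tag{5}$$

Thus Eq. (4) is the energy of $n$ species of free fermions in the reduced field $(1-\nu)B$, with kinetic energy $W\kappa^2\ell^2$. This is also the long-wavelength energy of a spin wave in a quantum Hall ferromagnet [10], and of a free particle–vortex dipole [5].

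At $\nu=p/q$, with $p=nk$, $q=nk\pm1$ and $k$ a fixed positive integer, one has $b=\pm1/k$. These are the multicomponent Jain fractions [11]. There $\tau$ has a cusp, with slopes $-1$ and $+1$. Adding a boson changes the number of fermions outside the $k$ closed shells, $N-nk|D-N|$, by $\pm q$. The gap per quasiparticle is therefore

$$\Delta_{p/q}=\frac{E(N+\delta N)+E(N-\delta N)-2E(N)}{q\,\delta N},\qquad \delta N=\lfloor\eta D/n\rfloor .$$

Taking the limit (4), and then $\eta\to0$, gives for every $k$ and both signs

$$q\,\Delta_{p/q}\to2W.\tag{6}$$

For a contact pseudopotential $V_0>0$ plus the two-dimensional Coulomb potential $-V_L\ln r$, one has $v=V_0+V_L/4t$. Condition (3) holds if $V_L\ge4V_0$, and the gap is $(2V_0+V_L/2)/q$. For the $1/r$ force, take

$$v=\frac{e^2}{\epsilon\ell}\Big[(8t)^{-1/2}+\gamma+t^{-1}e^{-t/\gamma}\Big].$$

For small $\gamma$ the added terms are a weak contact force and a tail that begins at distances $\ell/\sqrt\gamma$. Equation (6) then has the form (1), with $C\to\sqrt{\pi/8}$ as $\gamma\to0$.

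The reason for the result is that the bosons are locally in the spatially antisymmetric state of a filled level, although no more than $n$ of them can be antisymmetrized together. Some notation is needed to make this precise. For a one-body orbital operator $A$ and a unitary $U$, put

$$\rho(A)=\sum_iA_i-\operatorname{Tr}A,\qquad \Gamma(U)=U^{\otimes N}/\det U.$$

A set of orbitals is called *filled* if $\Gamma(U)=1$ for every unitary on their span. Each orbital then holds one boson, and the internal states are antisymmetric.

The orbitals $|m\rangle$, $0\le m<D$, are numbered from the north pole $o$, and are regarded for all $D$ as basis vectors of one sequence space. They carry the angular momentum $\mathbf J$, with $J_-|m\rangle=\sqrt{(m+1)(D-1-m)}\,|m+1\rangle$. For $x=(\theta,\phi)$ put $s=\sin^2(\theta/2)$, and call $r=\sqrt{Ds}$ its distance from $o$. The rotation $g_x$ along the meridian gives

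$$|x\rangle=g_x|0\rangle=\sum_ma_m(r)e^{im\phi}|m\rangle,\qquad a_m^2=\binom{D-1}m s^m(1-s)^{D-1-m}.$$

For bounded $r$ these rotations converge strongly to the magnetic translations of the plane. Finally, let

$$Q=\tfrac12(D-N),\qquad l_j=|Q|+j,\qquad \varepsilon_j=l_j(l_j+1)-Q^2 .$$

Then $2n\varepsilon_j/D\to|b|(2j+1)$. The sign $\lesssim$ hides constants independent of $n$ and $N$.

Consider first the upper bound. It is obtained from a textured ferromagnet [10,12]. Choose finitely many weights $w_j\le(1-3\eta)|b|$ with sum one, and put $\bar\varepsilon=\sum w_j\varepsilon_j$. Introduce auxiliary fermions whose flavour space is the sum of the spins $l_j$. Its dimension is $n_f=O(N/n)=o(n)$. Let $I_j$ be the isometric embedding of spin $(N-1)/2$ in the product of the orbital space with spin $l_j$. Put $I=\sum\sqrt{w_j}\,I_j$, and form the Slater determinant that fills the range of $\Pi=II^\dagger$.

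If $\mathbf J'$ denotes the spin $(N-1)/2$, the projection theorem gives $I^\dagger\mathbf JI=\alpha\mathbf J'$, with $2\alpha\mathbf J'^2=\mathbf J^2+\mathbf J'^2-Q^2-\bar\varepsilon$. Hence, in the Hilbert–Schmidt norm,

$$\sum_{a=1}^3\|[J_a,\Pi]\|^2=2N\Big[Q^2+\bar\varepsilon-\frac{(\bar\varepsilon-QN)^2}{N^2-1}\Big]\le2D\bar\varepsilon .\tag{7}$$

In terms of orthonormal multipole matrices $T_{lm}$,

$$H=\sum_{l\ge1,\,m}v(t_l)\beta_l\,|\rho(T_{lm})|^2,\qquad \beta_l=\prod_{i=1}^l\frac{D-i}{D+i}\le e^{-t_l},$$

and $\beta_le^{t_l}\to1$ for bounded $t_l$. The determinant has uniform density. Wick's theorem therefore gives

$$\sum_m\langle|\rho(T_{lm})|^2\rangle=\frac{2l+1}D\operatorname{Tr}\Pi\,(1-u_l)(\Pi),\qquad u_l(A)=\frac D{2l+1}\sum_mT_{lm}^\dagger AT_{lm}.$$

On orbital multipoles of rank $l'$, the contraction $u_l$ is a polynomial of degree $l$ in $y=l'(l'+1)$. It is a Racah polynomial, orthogonal with weights $2l'+1$ [13], and

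$$u_l(0)=1,\qquad u_l(2)=1-\frac{2l(l+1)}{D^2-1}.$$

Its zeros $y_i$ are positive, and at most one lies between consecutive allowed values of $y$. For $l\le D^{3/4}$ they therefore all exceed 2. At the allowed values,

$$1-u_l(y)=1-\prod_i\Big(1-\frac y{y_i}\Big)\le\sum_i\frac y{y_i}\le-\frac y2\ln u_l(2)=\frac{y\,t_l}D(1+o(1)).$$

The first inequality follows from $|u_l|\le1$ if the sum is at least 2. Otherwise at most one factor is negative, and it is elementary. The terms with $l>D^{3/4}$ are negligible, since $\beta_l\le e^{-\sqrt D}$. With Eq. (7),

$$\langle H\rangle\le(1+o(1))\,2\bar\varepsilon\sum_l\frac{2l+1}D\,v(t_l)\,t_l\,\beta_l=(1+o(1))\,2W\bar\varepsilon.\tag{8}$$

This state must now be converted to bosons. By Howe duality [14], a flavour multiplet with Young diagram $\lambda$ carries the representation of $U(D)$ with the transposed diagram. That representation also occurs for $n$-component bosons if $\lambda_1\le n$. Since $H\ge0$ is built from generators of $U(D)$,

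$$E\le\langle H\rangle/\operatorname{Prob}(\lambda_1\le n).$$

Let $h=\lfloor\eta n\rfloor$, and sum the flavour symmetrizers over all sets of $h$ fermions. The resulting positive operator is constant on each multiplet. Evaluation on the highest-weight vector shows that it is at least $\binom{\lambda_1}h$. It also equals $\binom{n_f+h-1}h$ times the average of $\binom{N_\chi}h$ over unit flavour vectors $\chi$, where $N_\chi$ counts fermions of flavour $\chi$.

In a determinant, $N_\chi$ is a sum of independent Bernoulli variables. Its mean is at most $\max_jNw_j/(2l_j+1)\le(1-2\eta)n$. Therefore

$$\operatorname{Prob}(\lambda_1>n)\le\binom{n_f+h-1}h\Big(\frac{1-2\eta}{1-\eta}\Big)^h\to0,$$

because $n_f=o(n)$. Equations (8) and (5), with $\eta\to0$, give the upper bound.

The lower bound takes five steps. It may be assumed that $nE/D$ is bounded, and subsequences are taken whenever a limit is needed. The first step shows that the ground state is locally filled.

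Purify the uniform mixture of ground states with an auxiliary space, to obtain a unit vector $F$ annihilated by the total angular momentum $\mathbf L$. By Schur's lemma, $\langle\sum A_i\rangle=\nu\operatorname{Tr}A$. Put $\hat t=\mathbf L^2/D$ and $f=\sqrt n\,\hat t^{-1/2}(N_o-\nu)F$. Then

$$nE/D=\langle f,\hat t\,v(\hat t)f\rangle.\tag{9}$$

It follows that $\langle f,(1+\hat t)f\rangle\lesssim1$ and $\|(N_x-1)F\|\lesssim n^{-1/2}$.

Take two coherent orbitals whose overlap is bounded away from 0 and 1. Let $N_{xy}$ count the bosons in their span, and let $P_{xy}$ project on the states in which it is filled. Then

$$(1+N_{xy})^2(1-P_{xy})\lesssim(N_x-1)^2+(N_y-1)^2 .$$

For large $N_{xy}$ this holds because $N_x+N_y\gtrsim N_{xy}$. Finitely many irreducible representations of $U(2)$ remain. The two coherent projectors generate the Lie algebra $gl(2)$, so the right side has a null vector only in the filled representation. Consequently $\|\rho(|x\rangle\langle y|)F\|\lesssim n^{-1/2}$.

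Fourier transformation over two circles, of fixed radii $R$ and $2R$, now gives

$$\|\rho(|m\rangle\langle m'|)F\|\lesssim \frac{n^{-1/2}}{a_m(R)\,a_{m'}(2R)}.\tag{10}$$

Define the ring operator

$$B_r=\oint e^{-i\phi}|x\rangle\langle x|\frac{d\phi}{2\pi}=\sum_ma_{m+1}(r)a_m(r)|m+1\rangle\langle m| .$$

Since $a_m(r)/a_m(R)\lesssim(r/R)^m$ for $r\le R$, the series for $\sqrt n\,\rho(B_r)F$ converges geometrically, uniformly in $n$ and in bounded $r$. Using the integral for $r\ge1$, one finds for all $r$

$$\|\rho(B_r)F\|+\|\rho(B_r^\dagger)F\|\lesssim n^{-1/2}\min(r,1).\tag{11}$$

The second step defines the composite fermion. Let $S|m\rangle=|m+1\rangle$ map the space of $D-1$ orbitals into that of $D$ orbitals. The operator $\psi$ projects on $N_o=1$, removes that boson while retaining its internal state, and applies $S^\dagger$ to all the others. It is a version of Read's operator, built with the orbital shift of MacDonald and Girvin [15]. Its adjoint is an isometry.

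The vector $\Phi=\psi F$ has $L_z=-Q$, and $\|\Phi\|\to1$. It therefore splits into components $\Phi_j$ of spin $l_j$. From here on, $w_j=\|\Phi_j\|^2$. These are the occupations of the composite-fermion levels.

Comparing $J_-$ in the two orbital spaces, and using $\mathbf LF=0$, gives

$$L_-\Phi=-\sqrt{D-1}\,\psi\rho(Z)F,\qquad L_+\Phi=-\sqrt{D-1}\,\psi\rho(Z^\dagger)F.\tag{12}$$

Here, with $\hat m|m\rangle=m|m\rangle$,

$$Z=\frac{J_-}{\sqrt{D-1}}\Big(1-\sqrt{\frac{\hat m}{\hat m+1}}\Big)=\int_0^1\omega(a)Z_a\,da,\qquad Z_a=\frac{J_-}{\sqrt{D-1}}\,\frac1{\hat m+1-a}.$$

The weight $\omega(a)=\pi^{-1}\sqrt{(1-a)/a}$ has total mass $1/2$.

The operator $Z_0$ is the electric field at the pole. Indeed $\sqrt{D-1}\,[J_+,Z_0]=D|0\rangle\langle0|-1$. With $U_\pm=L_\pm(\mathbf L^2)^{-1/2}$, this gives

$$\sqrt n\,\rho(Z_0)F=U_-f+o(1),\qquad \sqrt n\,\rho(Z_0^\dagger)F=-U_+f+o(1).\tag{13}$$

The remainder $Z-Z_0/2$ is short-ranged. To see this, let $\varphi_a(s)$ be the mean of $[s'(1-s)/s(1-s')]^a$, where $s'\in(s,1)$ has density proportional to $(1-s')^D$. The function $\zeta=(1-s)\varphi_a$ satisfies

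$$-\zeta'+\frac{Ds-a}{s(1-s)}\,\zeta=D+1 .$$

An integration by parts yields

$$\frac1{i-a}=\int_0^1\binom Di s^i(1-s)^{D-i}\varphi_a(s)\frac{ds}s\qquad(1\le i<D),$$

which says that $Z_a=2\int\sqrt{D(1-s)/(D-1)}\,\varphi_aB_r\,dr$. Since $\varphi_1=1+r^{-2}$, Jensen's inequality gives $1\le\varphi_a\le(1+r^{-2})^a$. Thus

$$Z-\tfrac12Z_0=\int\Lambda(r)B_r\,dr,\qquad 0\le\Lambda(r)\le3\int_0^1\omega(a)\big[(1+r^{-2})^a-1\big]da.\tag{14}$$

The last bound is independent of $n$ and is integrable against $\min(r,1)$.

Equations (11)–(14) imply

$$2\sum_jw_j\varepsilon_j=\|L_+\Phi\|^2+\|L_-\Phi\|^2\lesssim D/n.$$

Hence $\sum(2j+1)w_j\lesssim1$, and the limiting occupations sum to one.

The third step shows that removing a distant composite fermion does not disturb the neighbourhood of the pole. Suppose that a bounded vector $X$ satisfies $\langle X,\sum A_iX\rangle\lesssim\operatorname{Tr}A$ for $A\ge0$. The inequality $1-\cos u\le|u|$ then gives the trace-norm estimate

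$$\|(\Gamma(U)-\Gamma(U'))X\|^2\lesssim\|U-U'\|_1.\tag{15}$$

Call a family of one-body operators *mild* if its members are bounded combinations of two types. The first type ranges over a set that is precompact in trace norm. The second consists of $Z_0$ and $Z_0^\dagger$, rotated through a bounded distance.

If $Y$ is generated in bounded time by mild Hermitian operators, then $\Gamma(Y)F-F\to0$. Indeed, by Duhamel's formula and Eq. (15), the first type may be truncated to finitely many orbitals. The remaining generator $A$ satisfies $\|\rho(A)F\|\to0$ by Eqs. (10) and (13), and $\|\Gamma(Y)F-F\|$ is at most the time integral of this norm.

The same conclusion holds for $\Phi(y)=g_y\Phi$ when the distance of $y$ from $o$ tends to infinity. Let $S_y$ be the shift about $y$. It suffices to show that conjugation by $S_y$ changes a mild operator by $o(1)$ in trace norm.

In coordinates centred at $y$, the shift takes the coherent orbital at $x$ to $(\hat m/\bar m)^{1/2}|x\rangle$, up to a phase, where $\bar m=(D-1)s$. Use $|\sqrt u-1-(u-1)/2|\le(u-1)^2/2$ and the second and fourth binomial moments. The result, in trace norm, is

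$$S_y|x\rangle\langle x|S_y^\dagger=\Big[1+\frac{1-s}{D-1}\,\partial_s\Big]|x\rangle\langle x|+O\Big(\frac1{r_y+r_y^2}\Big),$$

where $r_y$ is the distance from $x$ to $y$. The derivative term is $O(1/r_y)$. Coherent projectors span a dense set of trace-class operators, so this settles the first type.

For a function $u$, let $A_u=D\int u|x\rangle\langle x|\,dx$, and let $A'_u$ be its counterpart with $D-1$ orbitals. Integration by parts gives

$$\|S_yA'_uS_y^\dagger-A_u\|_1\lesssim|u(y)|+D\int\Big(\frac{|\nabla u|}{r_y}+\frac{|u|}{r_y+r_y^2}\Big)dx,$$

with the gradient taken in the units of $r$. Now $Z_0=A_u$ for $u=e^{-i\phi}\sqrt{(1-s)/((D-1)s)}$. Its integrable singularity may be cut out as an operator of the first type. The rest obeys $|u|\lesssim(1+r)^{-1}$ and $|\nabla u|\lesssim(1+r)^{-2}$. For $y$ at a large distance $R$, the bound is then $O(\ln R/R)$. This settles the second type.

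Call $G=\int u(y)\Phi(y)\,dy$ a *test vector* if $\int|u|\,dy\lesssim1$ and $|u|\lesssim|Q|$. The weight within any bounded distance of $o$ tends to zero, since $|Q|/D\to0$. Therefore $G$ satisfies Eq. (15), and

$$\Gamma(Y)G-G\to0,\qquad P_KG-G\to0,\qquad\langle G,N_K(1-P_K)G\rangle\to0.\tag{16}$$

Here $N_K$ counts the bosons in the first $K$ orbitals, and $P_K$ projects on the states in which these are filled. The second relation follows by averaging the first over $U(K)$. The third holds for distant $\Phi(y)$, because its mean $N_K$ is at most $\nu K$ while $\|P_K\Phi(y)\|\to1$. It passes to $G$ by the triangle inequality.

The vectors $\Phi_j$ and $|Q|^{-1/2}L_\pm\Phi_j$, and all their rotations, are test vectors. For these, $u$ is a bounded multiple of $2l_j+1$ times a rotation matrix element. Its expression as a Jacobi polynomial of fixed degree gives $|u|\lesssim|Q|e^{-|Q|s/2}$ before rotation.

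The fourth step is the exclusion principle, $\lim w_j\le|b|$. Let $\pi_i$ exchange the internal state of the removed boson with that of boson $i$, and put $X(A)=\sum_iA_i\pi_i$. Any sum of distinct $\pi_i$ is a Jucys–Murphy element. Its eigenvalues are contents of boxes in Young diagrams with at most $n$ rows, so they are at least $1-n$ [14]. Diagonalizing $A$ and taking convex combinations gives

$$-X(A)\le n-1\qquad(0\le A\le1).\tag{17}$$

For a test vector $G$, since $F$ is locally filled,

$$|\langle\Phi,G\rangle|=|\langle F,\psi^\dagger G\rangle|\le\|P_{K+1}\psi^\dagger G\|+o(1).$$

Let $\Pi_K$ be the one-body projector on the first $K$ orbitals. On the range of $P_K$, the operator $\psi P_{K+1}\psi^\dagger$ antisymmetrizes one more internal state, so it equals $(1-X(\Pi_K))/(K+1)$. Also $X(\Pi_K)$ commutes with $P_K$ and is bounded by $N_K$. Apply Eq. (16) to $G=g_x^{-1}\Phi_j$. Uniformly in $x$,

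$$|\langle\Phi(x),\Phi_j\rangle|^2\le\frac{w_j-\langle\Phi_j,X(g_x\Pi_Kg_x^{-1})\Phi_j\rangle}{K+1}+o(1).$$

Integrate with the measure $(D/n)\,dx$ over the cap $s\le R/|Q|$, whose total measure is $O(R)$. The left side is $w_j^2$ times a squared rotation matrix element. In the limit it gives $w_j^2/|b|$, up to an error that vanishes as $R\to\infty$. On the right, Schur's lemma gives $(D-1)\int g_x\Pi_Kg_x^{-1}dx\le K$. By Eq. (17), the limit is at most $w_j+O(R/K)$. Let $K\to\infty$ and then $R\to\infty$. This proves

$$\lim w_j\le|b|.\tag{18}$$

The fifth step bounds the kinetic energy of the composite fermions by $E$. Fix a number of levels $j_0$, and put

$$G_\pm=-\sqrt{\frac n{D-1}}\,L_\pm\sum_{j<j_0}\Phi_j,\qquad\Theta_\pm=\psi^\dagger G_\pm,$$

$$\mathcal L(A)=\sqrt n\,\big[\langle\Theta_-,\rho(A)F\rangle+\langle\Theta_+,\rho(A^\dagger)F\rangle\big].$$

The vectors $\Theta_\pm$ have $L_z=\pm1$. By Eq. (12),

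$$\mathcal L(Z)=\|G_-\|^2+\|G_+\|^2\to T=|b|\sum_{j<j_0}(2j+1)\lim w_j.\tag{19}$$

Put $\Xi=U_-^\dagger\Theta_--U_+^\dagger\Theta_+$. Let $\mu_f$ and $\mu_\Xi$ be the limiting spectral measures of $\hat t$ on $[0,\infty)$ in $f$ and $\Xi$, and let $\sigma$ be the limiting mixed measure of $\Xi$ and $f$.

The measures $\sigma$ and $\mu_\Xi$ can be found from their Hankel transforms. For fixed $r>0$, a rotation matrix element between fixed values of $L_z$ tends to a Bessel function of $2r\sqrt t$, uniformly for bounded $t$. It is uniformly small for large $t$ [13].

For $m\ge1$, Eq. (16) shows that the orbitals $m$ and $m+1$ are filled in $\Theta_\pm$, up to $o(1)$. Together with Eq. (10), this gives $\mathcal L(|m+1\rangle\langle m|)\to0$. Only $\xi=\lim\mathcal L(|1\rangle\langle0|)$ survives. Evaluating $\mathcal L(B_r)$ from its integral and from its series gives

$$\int\sqrt t\,J_1(2r\sqrt t)\,d\sigma=\xi\,re^{-r^2}.$$

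By uniqueness of the transform, $\sigma$ equals $\xi e^{-t}dt$ plus an atom $\sigma_0$ at $t=0$.

By Eq. (13), $\mathcal L(Z_0)\to\xi+\sigma_0$. No mass escapes to infinity here, because $\langle f,\hat tf\rangle$ is bounded. The $(1,0)$ element of $Z-Z_0/2$ is $1/2$, so Eqs. (11) and (14) and dominated convergence give $\mathcal L(Z-Z_0/2)\to\xi/2$. Therefore

$$T=\xi+\tfrac12\sigma_0.\tag{20}$$

To find $\mu_\Xi$, rotate $\Theta_\pm$ through a fixed distance $r$. Put $g'_x=|0\rangle\langle0|+Sg_xS^\dagger$ and $U=g_xg_x'^{-1}$. Then $g_x\Theta_\pm=\Gamma(U)\psi^\dagger g_xG_\pm$. The last rotation may be dropped, since $\|(g_x-1)G_\pm\|\lesssim\sqrt{|Q|/D}\to0$.

Write $U=VY$, where $V$ is the special unitary in the span of $|0\rangle$ and $|x\rangle$ that takes $|0\rangle$ to $|x\rangle$. Then $Y$ fixes $|0\rangle$, and may be regarded as acting on $D-1$ orbitals. Its generator along the meridian is mild, for the following reasons. The generator of $U$ is $g'_x(e^{i\phi}Z-e^{-i\phi}Z^\dagger)g_x'^{-1}$. The difference $Z-\frac12SZ_0S^\dagger$ is a weighted shift with entries $O(m^{-3/2})$, and converges in trace norm. The generator of $V$ is a convergent operator of finite rank. By Eq. (16),

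$$g_x\Theta_\pm=\Gamma(V)\Theta_\pm+o(1).$$

By Eq. (15), $V$ may be approximated by an element of $SU(K+1)$, with $K$ large. In $\Theta_\pm$ the orbital $0$ holds one boson, and the orbitals $1,\dots,K$ are asymptotically filled. By the branching rule, such a vector has components only in the trivial and adjoint representations. In the latter it lies along $|0\rangle\langle0|-1/(K+1)$, for which the expectation of $V$ is $|V_{00}|^2+O(1/K)$. This decomposition commutes with $L_z$, and $|V_{00}|^2\to e^{-r^2}$. Letting $K\to\infty$ gives

$$\langle\Theta_-,g_x\Theta_+\rangle\to0,\qquad\sum_\pm\langle\Theta_\pm,g_x\Theta_\pm\rangle\to c+(T-c)e^{-r^2},$$

where $c\in[0,T]$ is the limiting weight of the trivial components. Inverting the two transforms, of orders 2 and 0, yields

$$d\mu_\Xi=(T-c)e^{-t}dt\quad(t>0),\qquad\mu_\Xi(\{0\})\le2c.\tag{21}$$

Finally, put $E_1=\int_{t>0}tv\,d\mu_f$ and $E_0=\frac W2\mu_f(\{0\})$. Equations (9) and (3) give $\lim nE/D\ge E_0+E_1$. The Cauchy–Schwarz inequality and Eq. (21) give

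$$W^2|\xi|^2=\Big|\int_{t>0}tv\,d\sigma\Big|^2\le(T-c)WE_1,\qquad\tfrac14|\sigma_0|^2\le\frac{cE_0}W.$$

By Eq. (20),

$$T\sqrt W\le\sqrt{(T-c)E_1}+\sqrt{cE_0}\le\sqrt{T(E_0+E_1)}.$$

Thus $\lim nE/D\ge WT$. Let $j_0\to\infty$, and use Eqs. (18), (19) and (5). Since $D/N\to1$, this is the lower bound, and the proof is complete.

The argument also describes the ground state. The minimum in Eq. (5) is unique. Under the conditions of Eq. (4), the occupations defined from the exact ground states therefore converge to $w_j=\min\{|b|,\max(1-j|b|,0)\}$. At the Jain fractions, $k$ shells are asymptotically full and the others empty. No Laughlin or Jain wave function was assumed.

The result has definite limits. The gap (6) is a cusp of the limiting energy, and a spectral gap at finite $n$ has not been proved. The lower bound holds for arbitrarily large systems, but the upper bound requires $N=o(n^2)$. The contact term and the long-range tail are both used, and they can be removed from the $1/r$ example only after $n\to\infty$. Finally, the particles are bosons with many components, so $\sqrt{\pi/8}$ is not a prediction for the electron samples fitted in Ref. [1]. For electrons near $\nu=1/2$, the bosonic Laughlin state would have to replace the filled level in this argument, and that case remains open.
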